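\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gs}{\mathcal G^*}

\begin{document}

\title{Pattern-Avoiding Groups and Real Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burcroff and Defant asked which groups can be realized by permutations that all avoid a given pattern. Call a group, finite or infinite, \emph{pattern-avoiding} if it acts faithfully on a linearly ordered set so that all of its elements avoid a common pattern. This is equivalent to having finite uniform twin-width. We prove that a connected Lie group is pattern-avoiding if and only if each of its simple factors has real rank at most $1$, and we obtain the same dichotomy for simple algebraic groups over local fields of characteristic $0$. We also prove that every hyperbolic group is pattern-avoiding. The obstruction in higher rank is of a new kind: every nontrivial action of $\SL_3(\Q)$ on a linearly ordered set contains all patterns, although each finitely generated subgroup of $\SL_3(\Q)$ is pattern-avoiding.
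\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}

A permutation is both an arrangement, in which one can look for patterns, and an element of a group. Both descriptions make sense on any linearly ordered set $X$. A bijection $\pi:X\to X$ \emph{contains} the pattern $\tau\in S_m$ if there are $x_1<\cdots<x_m$ in $X$ such that $\pi(x_i)<\pi(x_j)$ exactly when $\tau(i)<\tau(j)$. Otherwise, $\pi$ \emph{avoids} $\tau$. An action of a group on $X$ \emph{avoids} $\tau$ if every element of the group does.

B\'ona and Smith \cite{BS} studied finite permutations $\pi$ for which $\pi$ and $\pi^2$ avoid a pattern. Burcroff and Defant \cite{BD} passed from squares to entire subgroups. They introduced the set $\mathcal G(\tau)$ of groups that have a faithful $\tau$-avoiding action on some $\{1,\ldots,n\}$, showed that $\mathcal G(231)$ consists of the elementary abelian $2$-groups, and asked which groups arise in general and how they can be constructed. We consider this problem without the assumption of finiteness.

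\begin{definition}
Let $\Gs(\tau)$ be the class of groups that have a faithful $\tau$-avoiding action on a nonempty linearly ordered set. A group is \emph{pattern-avoiding} if it belongs to $\Gs(\tau)$ for some $\tau$.
\end{definition}

The finite members of $\Gs(\tau)$ are exactly the members of $\mathcal G(\tau)$, and $\Gs(21)$ is the class of left-orderable groups. By Lemma~\ref{Lem:Closure}, the pattern-avoiding groups are the groups of \emph{finite uniform twin-width}, which were introduced by Bonnet, Geniet, Tessera, and Thomass\'e \cite{BGTT}. Those authors proved that the class is closed under extensions and contains solvable groups, groups of polynomial growth, and automorphism groups of rooted trees of bounded degree. They also constructed a finitely generated group of infinite twin-width, which in particular lies outside the class. Recently, Kontogeorgiou and Miraftab \cite{KM} showed that a fixed pattern cannot be avoided by very quasirandom finite groups. Hence a group containing all finite alternating groups is not pattern-avoiding. As far as we know, these are the only obstructions in the literature.

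Our main theorem classifies the pattern-avoiding connected Lie groups. The \emph{simple factors} of a Lie group are the simple ideals in the quotient of its Lie algebra by the radical. We treat Lie groups as abstract groups, so actions need not be continuous or measurable.

\begin{theorem}\label{Thm1}
A connected real Lie group is pattern-avoiding if and only if each of its simple factors has real rank at most $1$.
\end{theorem}

Thus, pattern avoidance detects the boundary between rank one and higher rank that is familiar from rigidity theory. The two halves of Theorem~\ref{Thm1} come from more general results. The first gives a geometric source of pattern-avoiding actions.

\begin{theorem}\label{Thm2}
Let $Y$ be a connected Gromov-hyperbolic graph of bounded degree. Its boundary $\partial Y$ has a linear order with the following property: for every $L$, the bijections of $\partial Y$ induced by the $L$-quasi-isometries of $Y$ avoid a common pattern. Consequently, every hyperbolic group is pattern-avoiding.
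\end{theorem}

It was shown in \cite{BGTT} that hyperbolic groups have finite twin-width, a weaker property in which the avoided pattern may depend on the group element. The strengthening cannot be obtained in general from finite quotients, in view of the recently announced hyperbolic group that is not residually finite \cite{OA}.

The second result is the obstruction. For an algebraic group $\mathbf G$ over a field $K$ of characteristic $0$, let $\mathbf G(K)^+$ be the subgroup generated by the unipotent elements of $\mathbf G(K)$. Almost $K$-simple groups are always assumed to be connected.

\begin{theorem}\label{Thm3}
Let $K$ be a field of characteristic $0$, and let $\mathbf G$ be an almost $K$-simple algebraic group of $K$-rank at least $2$. If an action of $\mathbf G(K)$ on a linearly ordered set avoids some pattern, then $\mathbf G(K)^+$ acts trivially. In particular, every nontrivial action of $\SL_n(K)$ with $n\geq 3$ contains every pattern.
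\end{theorem}

For example, the Riemann sphere can be ordered so that all M\"obius transformations avoid a common pattern. However one orders the real projective plane, every pattern occurs in some projective transformation.

\begin{corollary}\label{Cor1}\leavevmode
\begin{enumerate}[(a)]
\item If $\mathbf G$ is an almost $K$-simple group over a local field $K$ of characteristic $0$, then $\mathbf G(K)$ is pattern-avoiding if and only if its $K$-rank is at most $1$.
\item If $K$ is any field of characteristic $0$, then $\SL_n(K)$ is pattern-avoiding if and only if $n\leq 2$.
\item If $n\geq 3$ and $R$ is a subring of $\Q$, then $\SL_n(R)$ is pattern-avoiding if and only if $R\neq\Q$. For every $\tau$, there is a $P$ such that $\SL_n(\Z[1/m])\notin\Gs(\tau)$ whenever $m$ is divisible by all primes up to $P$.
\end{enumerate}
\end{corollary}

Neither of the earlier obstructions applies to $\SL_3(\Q)$. Its finite subgroups have order at most $24$, and its finitely generated subgroups are pattern-avoiding by part (c).

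The model for Theorem~\ref{Thm3} is Witte's theorem \cite{Witte} that finite-index subgroups of $\SL_3(\Z)$ are not left-orderable, and we borrow his idea of playing several Heisenberg subgroups against one another. His argument needs an invariant order, and part (c) shows that its conclusion fails once a longer pattern is allowed. In place of invariance, we use approximate subgroups, which we extract from the order by means of the Marcus--Tardos theorem.

\section{Preliminaries and Notation}\label{Sec:Prelim}

For subsets $I,J$ of a linearly ordered set, $I<J$ means that $x<y$ for all $x\in I$ and $y\in J$. A linear order on a group is \emph{$\tau$-avoiding} if all left translations avoid $\tau$. Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$.

A permutation $\tau\in S_m$ is \emph{simple} if it does not map any interval of size strictly between $1$ and $m$ onto an interval. Any finitely many permutations are contained in a common simple permutation of length at least $4$ (see \cite{BRV}). We may therefore take the avoided pattern to be simple, and to be the same for finitely many groups at once. The next lemma is essentially in \cite[Section~6]{BGTT}; we prove it in the form that we need.

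\begin{lemma}\label{Lem:Closure}
Let $\tau\in S_m$ be simple, where $m\geq 4$.
\begin{enumerate}[(a)]
\item Every group in $\Gs(\tau)$ has a $\tau$-avoiding order.
\item If $N\trianglelefteq G$ and $N,G/N\in\Gs(\tau)$, then $G\in\Gs(\tau)$.
\item If every finitely generated subgroup of $G$ is in $\Gs(\tau)$, then $G\in\Gs(\tau)$.
\item Every solvable group is in $\Gs(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $G$ has a faithful $\tau$-avoiding action on $X$. Fix an auxiliary well-ordering of $X$. Declare $g<g'$ if $gx<g'x$, where $x$ is the first point at which $g$ and $g'$ differ. Suppose $g_1<\cdots<g_m$ and $hg_1,\ldots,hg_m$ form the pattern $\tau$. Let $x$ be the first point at which the $g_i$ do not all agree. Group the indices $i$ according to the value of $g_ix$. Each class is a proper interval that $\tau$ maps onto an interval, so it is a singleton. Then $h$ contains $\tau$ at the points $g_ix$, a contradiction.

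(b) Use (a) to order $N$ and $G/N$, and choose coset representatives. Order $G$ first by cosets, and order the coset with representative $r$ by transporting the order of $N$ along $n\mapsto rn$. A left translation of $G$ maps each coset to a coset by a left translation of $N$. By simplicity, an occurrence of $\tau$ either lies in one coset or meets each coset at most once. Both cases are impossible.

(c) Each requirement on a $\tau$-avoiding order involves finitely many elements of $G$. By (a), any finitely many requirements can be met, so the claim follows by compactness.

(d) In the natural order on a cyclic group, every pattern of a translation is a cyclic shift of an identity permutation. Such a pattern of length at least $4$ is not simple. Now (b) and (c) give all abelian groups, and (b) gives all solvable groups.
\end{proof}

Finite groups are trivially pattern-avoiding, so we may also use (b) when $N$ or $G/N$ is finite.

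The Marcus--Tardos theorem \cite{MT} says that an $n\times n$ zero-one matrix avoiding the permutation matrix of $\tau$ has at most $c_\tau n$ ones, where $c_\tau$ depends only on $\tau$. It has the following immediate consequence.

\begin{lemma}\label{Lem:MT}
If $\pi:X\to X$ avoids $\tau$, and if $I_1<\cdots<I_r$ and $J_1<\cdots<J_s$ are subsets of $X$, then $\pi(I_i)\cap J_j\neq\emptyset$ for at most $c_\tau(r+s)$ pairs $(i,j)$.
\end{lemma}

For subsets $A,S$ of a group, let $N_S(A)$ be the least number of left translates of $S$ that cover $A$. A finite set $S$ is a \emph{$\kappa$-approximate group} if $1\in S=S^{-1}$ and $N_S(S^2)\leq\kappa$. In this case, $N_S(S^r)\leq\kappa^{r-1}$ for every $r\geq 1$. If $A$ and $B$ are finite and nonempty, a maximal family of disjoint sets $aB^{-1}$ with $a\in A$ yields Ruzsa's covering inequality
\begin{equation}\label{Eq:Ruzsa}
N_{B^{-1}B}(A)\leq |AB^{-1}|/|B|.
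\end{equation}

\begin{theorem}[{Tao \cite[Theorem~4.6]{Tao}}]\label{Thm:Tao}
For every $\kappa$, there is a $\kappa'$ with the following property. If $A$ and $B$ are finite nonempty subsets of a group and $|AB|\leq\kappa\sqrt{|A||B|}$, then there are a $\kappa'$-approximate group $S$ with $|S|\leq\kappa'\sqrt{|A||B|}$ and a set $E$ with $|E|\leq\kappa'$ such that $A\subseteq ES$ and $B\subseteq SE$.
\end{theorem}

We write $f\ll g$, $g\gg f$, or $f=O(g)$ if $f$ is at most a constant multiple of $g$, and we write $f\asymp g$ if $f\ll g\ll f$.

\section{Hyperbolic Boundaries}\label{Sec:Hyp}

Let $Y$ be a connected hyperbolic graph of maximum degree $\Delta$. We use the following standard facts (see \cite{BH,GH}).
\begin{itemize}
\item Any two distinct points of $\partial Y$ are joined by a geodesic line.
\item There is a $D$ such that each side of a geodesic triangle with corners in $Y\cup\partial Y$ lies within distance $D$ of the union of the other two sides.
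\item Geodesic rays $\gamma,\gamma'$ with a common origin and distinct endpoints satisfy $d(\gamma(t),\gamma'(t))\to\infty$.
\item An $L$-quasi-isometry $f$ induces a bijection of $\partial Y$. It maps each geodesic line from $\xi$ to $\eta$ into a neighborhood of any geodesic line from $f\xi$ to $f\eta$, and the radius of this neighborhood depends only on $Y$ and $L$.
\end{itemize}
For $I\subseteq\partial Y$, let $\Hull(I)$ be the union of all geodesic lines joining distinct points of $I$.

We order $\partial Y$ by means of a tree. Orders built from trees were used on hyperbolic spaces for a different purpose in \cite{EM}. Fix a vertex $o$ and a spanning tree $\mathcal T$ that preserves distances from $o$. Every $\xi\in\partial Y$ is the endpoint of a ray in $\mathcal T$ starting at $o$. To find one, take a subsequential limit of the paths in $\mathcal T$ from $o$ to the vertices of a geodesic ray representing $\xi$. Choose one such ray $\gamma_\xi$ for each $\xi$. Order the children of each vertex of $\mathcal T$ arbitrarily, and order $\partial Y$ by comparing the rays $\gamma_\xi$ lexicographically.

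\begin{lemma}\label{Lem:Overlap}
For every $r$, there is a $C(r)$ such that if $I_1<\cdots<I_k$ are subsets of $\partial Y$, then each vertex is within distance $r$ of at most $C(r)$ of the sets $\Hull(I_i)$.
\end{lemma}

\begin{proof}
Let $\mathcal T(I)$ be the union of the lines in $\mathcal T$ that join the ends of $\gamma_\xi$ and $\gamma_\eta$ for distinct $\xi,\eta\in I$. Each such line consists of two geodesic rays of $Y$ with a common origin. Hence $\Hull(I)$ lies within distance $D$ of $\mathcal T(I)$.

For each vertex $w$, the set $\Sigma_w=\{\xi:w\in\gamma_\xi\}$ is an interval of $\partial Y$. If $v\in\mathcal T(I_i)$, then $v$ has a child $w$ such that $I_i$ meets both $\Sigma_w$ and its complement. For a given $w$, this happens for at most two values of $i$. Thus, $v$ lies in at most $2\Delta$ of the sets $\mathcal T(I_i)$. The lemma follows because balls of radius $r+D$ have bounded size.
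\end{proof}

The next lemma is a coarse version of the classical argument that the crosses of a grid form a bramble \cite{ST}.

\begin{lemma}\label{Lem:Helly}
Let $(\xi_{ij})_{1\leq i,j\leq k}$ be an array of distinct points of $\partial Y$, where $k\geq 2$. Some vertex is within distance $5D+1$ of the hull of every row, or within distance $5D+1$ of the hull of every column.
\end{lemma}

\begin{proof}
Let $t$ be the largest integer for which some row or column $I$ has the property that the vertices $\gamma_\xi(t)$, $\xi\in I$, are pairwise within distance $4D$. By symmetry, assume that $I$ is the $i^{\text{th}}$ row. Put $v=\gamma_{\xi_{i1}}(t)$.

Fix $j$, and let $\xi=\xi_{ij}$. By the maximality of $t$, the $j^{\text{th}}$ column contains a point $\eta$ with $d(\gamma_\xi(t+1),\gamma_\eta(t+1))>2D$. Since both rays are geodesics from $o$, the vertex $\gamma_\xi(t+1)$ is not within distance $D$ of $\gamma_\eta$. It is therefore within distance $D$ of a geodesic line from $\xi$ to $\eta$. As $d(v,\gamma_\xi(t+1))\leq 4D+1$, the vertex $v$ is within distance $5D+1$ of the hull of the $j^{\text{th}}$ column.
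\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Define $\tau_k\in S_{k^2}$ by $\tau_k((i-1)k+j)=(j-1)k+i$ for $1\leq i,j\leq k$. Suppose an $L$-quasi-isometry $f$ contains $\tau_k$ on $\partial Y$, where $k\geq 2$. An occurrence is a $k\times k$ array whose rows satisfy $R_1<\cdots<R_k$ and whose columns satisfy $fC_1<\cdots<fC_k$. Let $v$ be the vertex from Lemma~\ref{Lem:Helly}. If $v$ is close to all of the sets $\Hull(R_i)$, then $k\leq C(5D+1)$ by Lemma~\ref{Lem:Overlap}. Otherwise, $f(v)$ is within some distance $r=r(Y,L)$ of all of the sets $\Hull(fC_j)$, so $k\leq C(r)$. Thus, for sufficiently large $k$, every $L$-quasi-isometry avoids $\tau_k$.

A hyperbolic group either has a normal cyclic subgroup of finite index or acts with finite kernel on the boundary of its Cayley graph. In both cases, it is pattern-avoiding by Lemma~\ref{Lem:Closure}.
\end{proof}

\section{Approximate Subgroups from Pattern-Avoiding Orders}\label{Sec:Scales}

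Throughout this section, $G$ is a group with a $\tau$-avoiding order, and implied constants depend only on $\tau$ and $\kappa$. We first show that, inside an approximate group, a positive proportion of the elements can be cut into consecutive pieces that resemble cosets.

\begin{lemma}\label{Lem:Scale}
Let $F\subseteq G$ be a $\kappa$-approximate group, and let $M$ be an integer with $1\leq M\leq|F|$. There are an $O(1)$-approximate group $S\subseteq\langle F\rangle$ and subsets $J_1<\cdots<J_\ell$ of $F$, called \emph{cells}, such that
\begin{enumerate}[(i)]
\item $|S|\ll|F|/M$ and $N_S(F)\ll M$;
\item the union of the cells has size $\gg|F|$;
\item each cell lies in a left translate of $S$, and each left translate of $S$ meets $O(1)$ cells.
\end{enumerate}
\end{lemma}

We call such an $S$ a \emph{scale of index $M$} for $F$.

\begin{proof}
Put $u=|F|/M$, and partition $F$ into sets $I_1<\cdots<I_M$ with sizes between $u/2$ and $2u$. An element $g$ belongs to $I_jI_i^{-1}$ exactly when $gI_i$ meets $I_j$, and every such $g$ is in $F^2$. Lemma~\ref{Lem:MT} gives
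\[\sum_{i,j}|I_jI_i^{-1}|\leq 2c_\tau M|F^2|\ll M^2u.\]
Hence there is an $I=I_i$ such that $|I_jI^{-1}|\ll u$ for at least $M/2$ indices $j$. Call these indices \emph{good}.

Apply Theorem~\ref{Thm:Tao}, inside the group $\langle F\rangle$, to $I_j$ and $I^{-1}$ for one good $j$. We obtain an $O(1)$-approximate group $S$ with $|S|\ll u$ and $N_S(I)\ll 1$. Choose $I'\subseteq I$ with $|I'|\gg u$ that lies in one left translate of $S$. Then $(I')^{-1}I'\subseteq S^2$. Taking $B=I'$ in \eqref{Eq:Ruzsa}, we find that $N_S(F)\ll|F^2|/u\ll M$ and that $N_S(I_j)\ll 1$ for every good $j$.

For each good $j$, choose as a cell a subset of $I_j$ that has size $\gg u$ and lies in one left translate of $S$. This gives (ii). Every cell that meets $gS$ is contained in $gS^3$. Since $|S^3|\ll u$, there are $O(1)$ such cells.
\end{proof}

The next lemma says that two scales cannot disagree about which of two commuting sets is the larger.

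\begin{lemma}\label{Lem:Compare}
Let $F,F'\subseteq G$ be $\kappa$-approximate groups. Let $S$ be a scale for $F$ and $T$ a scale for $F'$, of any indices. Suppose that $A\subseteq T^{16}$ and $Z\subseteq S^{16}$, that every element of $A$ commutes with every element of $Z$, and that $AZ\subseteq F\cap F'$. Then
\[\min\{N_S(A),N_T(Z)\}\ll 1.\]
\end{lemma}

\begin{proof}
Choose a maximal subset $A_0\subseteq A$ such that $a^{-1}a'\notin S^{34}$ for all distinct $a,a'\in A_0$. Then $A\subseteq A_0S^{34}$, so $N_S(A)\ll|A_0|$. Choose $Z_0\subseteq Z$ in the same way using $T^{34}$. It suffices to bound $m=\min\{|A_0|,|Z_0|\}$. After discarding elements, assume that $|A_0|=|Z_0|=m$.

Let $a,a'\in A_0$ and $z,z'\in Z_0$. If $az$ and $a'z'$ lie in a common left translate of $S$, then $a^{-1}a'\in zS^2(z')^{-1}\subseteq S^{34}$, so $a=a'$. Since $az=za$ and $a'z'=z'a'$, the same reasoning shows that $z=z'$ if they lie in a common left translate of $T$. In particular, $Y=A_0Z_0$ has $m^2$ elements.

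Let $\Omega$ and $\Omega'$ be the unions of the cells of $S$ and of $T$. If $y\in F$ and $g$ is chosen uniformly from $F^2$, then $gy\in\Omega$ with probability $|\Omega|/|F^2|\gg 1$. We average first over $F^2$ and then over $(F')^2$ to obtain $g,g'\in G$ and $Y'\subseteq Y$ such that
\[|Y'|\gg m^2,\qquad gY'\subseteq\Omega,\qquad g'Y'\subseteq\Omega'.\]
The set $gY\subseteq gA_0S^{16}$ meets $O(m)$ cells of $S$, and $g'Y\subseteq g'Z_0T^{16}$ meets $O(m)$ cells of $T$. Assign to each $y\in Y'$ the pair $(J,J')$ of cells with $gy\in J$ and $g'y\in J'$. This assignment is injective by the preceding paragraph, and every pair that occurs satisfies $g'g^{-1}J\cap J'\neq\emptyset$. Lemma~\ref{Lem:MT}, applied to translation by $g'g^{-1}$, now gives $m^2\ll m$.
\end{proof}

\section{The Obstruction in Rank Two}\label{Sec:Rank2}

We begin with the integer Heisenberg group $H=\langle x,y\rangle$. Here $w=[x,y]$ is central, every element is uniquely of the form $x^sy^tw^u$, and $[x^s,y^t]=w^{st}$. It is well known that the word ball of radius $n$ has size $\asymp n^4$ and that $w^u$ has word length $O(\sqrt{|u|})$. By \eqref{Eq:Ruzsa}, the balls of even radius are $\kappa$-approximate groups for an absolute constant $\kappa$.

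The arithmetic in the following lemma is a finite version of Fish's theorem on products of difference sets \cite{Fish}.

\begin{lemma}\label{Lem:Heis}
For every $\varepsilon\in(0,1]$, there are a positive integer $q(\varepsilon)$ and a real number $\eta(\varepsilon)>0$ such that the following holds for all sufficiently large $n$. Let $S\subseteq H$ satisfy $1\in S=S^{-1}$. Suppose that some left translate of $S$ contains $x^s$ for at least $\varepsilon n$ integers $s\in[-n,n]$, and that some left translate of $S$ contains $y^t$ for at least $\varepsilon n$ integers $t\in[-n,n]$. Then
\[w^{q(\varepsilon)u}\in S^{16}\ \text{ whenever }|u|\leq n,\qquad\text{and}\qquad |S^{20}|\geq\eta(\varepsilon)n^4.\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the two sets of exponents. For $s\in P-P$ and $t\in Q-Q$, we have $x^s,y^t\in S^2$, and hence $w^{st}\in S^8$.

Put $L_r=\lceil(5/\varepsilon)^r\rceil$. We claim that if $v_1,\ldots,v_r$ are integers with $L_r|v_i|\leq n$, then there is a $j$ with $1\leq j\leq L_r$ such that $jv_i\in P-P$ for all $i$. Indeed, the translates of the Cartesian power $P\times\cdots\times P$ by $j(v_1,\ldots,v_r)$, for $0\leq j\leq L_r$, lie in a box with at most $(5n)^r$ points, so two of them intersect. The same claim holds for $Q$.

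Let $L=L_1$, $L'=L_L$, $q=L!\,L'!$, and $h=\lfloor n/(qLL')\rfloor$. Suppose $|s|,|t|\leq h$. By the claim for $Q$, there is a positive $j'\leq L'$ such that $j'(L!/i)t\in Q-Q$ for all $i\in\{1,\ldots,L\}$. By the claim for $P$, there is a positive $j\leq L$ such that $j(L'!/j')s\in P-P$. Since
\[j(L'!/j')s\cdot j'(L!/j)t=qst,\]
we have $w^{qst}\in S^8$.

Every integer $u$ with $|u|\leq h^2$ can be written as $s\cdot h+t\cdot 1$ with $|s|,|t|\leq h$. Hence $w^{qu}\in S^{16}$ for all such $u$. This proves the first assertion, because $h^2\geq n$ for large $n$. The elements $x^sy^tw^{qu}$ with $s\in P-P$, $t\in Q-Q$, and $|u|\leq h^2$ are distinct and lie in $S^{20}$. There are at least $\varepsilon^2n^2h^2$ of them, which proves the second assertion.
\end{proof}

The following definition isolates what we need from a root system of rank two.

\begin{definition}\label{Def:System}
A \emph{rank-two system} in a group $G$ consists of an integer $d\geq 2$, subgroups $V,W\leq G$ isomorphic to $\Q^d$, injective homomorphisms $a:\Q\to V$, $b:\Q\to W$, and $z:\Q\to V\cap W$, and elements $\alpha,\beta\in G$, subject to the following conditions.
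\begin{enumerate}[(R1)]
\item We have $[a(s),b(t)]=z(st)$ for all $s,t\in\Q$.
\item The element $\alpha$ normalizes $V$, and for any distinct integers $j_1,\ldots,j_d$, the elements $\alpha^{j_i}z(1)\alpha^{-j_i}$ form a basis of $V$. The same holds for $\beta$ and $W$.
\item The group $\langle\alpha,\beta\rangle$ is nilpotent.
\end{enumerate}
\end{definition}

\begin{proposition}\label{Prop:Main}
A group that contains a rank-two system is not pattern-avoiding.
\end{proposition}

The idea is as follows. In each conjugate of the Heisenberg group generated by $a$ and $b$, the center must be small, as measured by scales, in at least one of the two adjoining conjugates of $V$ and $W$. In a conjugate of $V$ or $W$, however, the small directions cannot span. A count over a F\o lner set shows that these requirements are incompatible.

\begin{proof}
Suppose $G$ is pattern-avoiding and contains a rank-two system. By Lemma~\ref{Lem:Closure}, it has a $\tau$-avoiding order for some $\tau$.

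\smallskip\noindent\emph{Step 1: A finite configuration.}
The group $\langle\alpha,\beta\rangle$ is amenable by (R3), so it has a finite nonempty subset $\Phi$ such that $|\Phi\alpha\setminus\Phi|$ and $|\Phi\beta\setminus\Phi|$ are both less than $|\Phi|/(2d)$. A \emph{line} is a left coset of $\langle\alpha\rangle$ or $\langle\beta\rangle$ that meets $\Phi$. By (R2), $\alpha$ and $\beta$ have infinite order, so every line contains an element of $\Phi\alpha\setminus\Phi$ or $\Phi\beta\setminus\Phi$, respectively. There are therefore fewer than $|\Phi|/d$ lines.

Write $a_g(t)=ga(t)g^{-1}$, and define $b_g$ and $z_g$ similarly. Put $V_\lambda=gVg^{-1}$ if $\lambda=g\langle\alpha\rangle$, and put $V_\lambda=gWg^{-1}$ if $\lambda=g\langle\beta\rangle$. By (R2), $V_\lambda$ is well defined, and the elements $z_g(1)$ for any $d$ distinct $g\in\lambda$ form a basis of $V_\lambda$. Identify each $V_\lambda$ with $\Q^d$ so that, for all $g\in\lambda\cap\Phi$, the elements $z_g(1)$ and $a_g(1)$ have integer coordinates. (Use $b_g(1)$ in place of $a_g(1)$ if $\lambda$ is a coset of $\langle\beta\rangle$.) Let $C$ be an integer that bounds all of these coordinates in absolute value.

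From now on, implied constants may depend on $\tau$ and on the choices just made. We will use four positive integers $M,M',q,n$, chosen in this order, and \emph{no implied constant depends on any of them}. The integer $n$ is always sufficiently large in terms of the other three.

For $g\in\Phi$, define
\[A_g=\{a_g(t/q):|t|\leq n\},\qquad B_g=\{b_g(t/q):|t|\leq n\},\qquad Z_g=\{z_g(t/q):|t|\leq n\},\]
where $t$ ranges over integers. For a line $\lambda$, define
\[F_\lambda=\{v/q:v\in\Z^d,\ \|v\|_\infty\leq 2Cn\}\subseteq V_\lambda.\]
This is an $O(1)$-approximate group of size $\asymp n^d$.

By (R1), the elements $x=a_g(1/q)$ and $y=b_g(1/q)$ generate a quotient of $H$ in which $w=z_g(1/q^2)$ has infinite order. Every nontrivial normal subgroup of $H$ meets the center, so this quotient is a copy of $H$. Let $F_g$ be its word ball of radius $2n$. This is an $O(1)$-approximate group of size $\asymp n^4$. The elements $z_g(t/q)=w^{qt}$ of $Z_g$ have word length $O(\sqrt{qn})$, which is at most $n$. Consequently,
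\begin{equation}\label{Eq:Incl}
A_gZ_g\subseteq F_g\cap F_{g\langle\alpha\rangle}\qquad\text{and}\qquad B_gZ_g\subseteq F_g\cap F_{g\langle\beta\rangle}.
\end{equation}

\smallskip\noindent\emph{Step 2: Some center is large in both directions.}
For each line $\lambda$, let $T_\lambda\subseteq V_\lambda$ be a scale of index $M$ for $F_\lambda$. Say that $g\in\lambda\cap\Phi$ is \emph{small on $\lambda$} if $N_{T_\lambda}(Z_g)\leq M^{1/(2d)}$.

Suppose $d$ distinct elements $g_1,\ldots,g_d$ are small on $\lambda$. The product $Z_{g_1}\cdots Z_{g_d}$ has $(2n+1)^d$ elements. Since $V_\lambda$ is abelian, this product is covered by at most $M^{1/2}$ translates of $T_\lambda^d$, a set of size $\ll n^d/M$. This is impossible if $M$ is large. So fewer than $d$ elements are small on each line. As there are fewer than $|\Phi|/d$ lines, some $g\in\Phi$ satisfies
\begin{equation}\label{Eq:Large}
N_{T_\lambda}(Z_g)>M^{1/(2d)}\qquad\text{for both }\lambda=g\langle\alpha\rangle\text{ and }\lambda=g\langle\beta\rangle.
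\end{equation}
Fix this $g$.

\smallskip\noindent\emph{Step 3: The center is small in the Heisenberg group.}
Let $S$ be a scale of index $M'$ for $F_g$. Since $N_S(F_g)\ll M'$, the hypothesis of Lemma~\ref{Lem:Heis} holds with some $\varepsilon'\asymp 1/M'$ that does not depend on $q$, $n$, or $g$. We choose $q=q(\varepsilon')$. The first assertion of the lemma then says that
\begin{equation}\label{Eq:Center}
Z_g\subseteq S^{16}.
\end{equation}

\smallskip\noindent\emph{Step 4: The contradiction.}
Let $T=T_{g\langle\alpha\rangle}$. Since $N_T(F_{g\langle\alpha\rangle})\ll M$, some translate of $T$ contains $\gg n/M$ of the elements $a_g(t/q)$ with $0\leq t\leq n$. Taking differences, we see that $A=A_g\cap T^2$ has size $\gg n/M$. By \eqref{Eq:Incl} and \eqref{Eq:Center}, Lemma~\ref{Lem:Compare} applies to $A$ and $Z_g$ and gives
\[\min\{N_S(A),N_T(Z_g)\}\ll 1.\]
If $M$ is large, then \eqref{Eq:Large} forces $N_S(A)\ll 1$. Hence some left translate of $S$ contains $\gg n/M$ elements of $A_g$. The same argument with $\beta$ shows that some left translate of $S$ contains $\gg n/M$ elements of $B_g$.

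We have now shown that the hypothesis of Lemma~\ref{Lem:Heis} holds with some $\varepsilon\asymp 1/M$ that does not depend on $M'$, $q$, or $n$. The second assertion of the lemma gives
\[\eta(\varepsilon)n^4\leq|S^{20}|\ll|S|\ll n^4/M'.\]
This is false when $M'$ is sufficiently large in terms of $M$.
\end{proof}

\section{Lie Groups and Algebraic Groups}\label{Sec:Lie}

To apply Proposition~\ref{Prop:Main}, we need to find rank-two systems.

\begin{lemma}\label{Lem:Systems}
A group $G$ contains a rank-two system in each of the following cases.
\begin{enumerate}[(a)]
\item There is a homomorphism with finite kernel from $\SL_3(\Q)$ or $\Sp_4(\Q)$ to $G$.
\item The group $G$ is a Lie group whose Lie algebra contains $\mathfrak{sl}_3(\R)$ or $\mathfrak{sp}_4(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be $\mathfrak{sl}_3(\Q)$ or $\mathfrak{sp}_4(\Q)$, as appropriate. In both cases, there is an exponential map from the nilpotent matrices in $\mathfrak h$ to $G$, and it satisfies
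\[\exp(e)\exp(e')\exp(-e)=\exp\Big(\sum_{i\geq 0}\frac{(\ad e)^ie'}{i!}\Big).\]
On each subalgebra of nilpotent matrices, $\exp$ is a homomorphism for the Baker--Campbell--Hausdorff product. This homomorphism is injective. In case (a), this holds because its domain is torsion-free. In case (b), it holds because a nilpotent $e$ can be recovered from the adjoint action of $\exp(e)$ on $\mathfrak h$.

In the usual coordinates for the roots, put
\[(\rho,\sigma,d)=\begin{cases}(\epsilon_1-\epsilon_2,\ \epsilon_2-\epsilon_3,\ 2)&\text{if }\mathfrak h=\mathfrak{sl}_3(\Q);\\ (\epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2,\ 3)&\text{if }\mathfrak h=\mathfrak{sp}_4(\Q).\end{cases}\]
Let $\theta=\rho+\sigma$, and choose root vectors $e_\gamma\in\mathfrak h$ with $e_\theta=[e_\rho,e_\sigma]$. The vectors $e_\rho,e_\sigma,e_\theta$ span a Heisenberg algebra, and so do $e_{-\rho},e_{-\sigma},e_{-\theta}$.

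The $\sigma$-string through $\theta$ consists of the roots $\theta-i\sigma$ with $0\leq i<d$. Their root spaces span an abelian subalgebra $\mathfrak v$ that contains $e_\rho$ and has the basis $(\ad e_{-\sigma})^ie_\theta$, $0\leq i<d$. Define $\mathfrak w$ in the same way using the $\rho$-string through $\theta$. All four subalgebras consist of nilpotent matrices, since the roots in each lie in an open half-plane. Put
\begin{gather*}
V=\exp\mathfrak v,\qquad W=\exp\mathfrak w,\qquad \alpha=\exp e_{-\sigma},\qquad\beta=\exp e_{-\rho},\\
a(t)=\exp(te_\rho),\qquad b(t)=\exp(te_\sigma),\qquad z(t)=\exp(te_\theta).
\end{gather*}
The two Heisenberg algebras give (R1) and (R3). The element $\alpha$ normalizes $V$, and
\[\alpha^jz(1)\alpha^{-j}=\exp\Big(\sum_{i=0}^{d-1}\frac{j^i}{i!}(\ad e_{-\sigma})^ie_\theta\Big).\]
Thus, (R2) for $\alpha$ follows from the Vandermonde determinant. The argument for $\beta$ is the same.
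\end{proof}

We use two standard facts about an almost $K$-simple group $\mathbf G$ in characteristic $0$. First, if its $K$-rank is at least $2$, then there is a $K$-homomorphism with finite kernel from $\SL_3$ or $\Sp_4$ to $\mathbf G$ \cite[Proposition~I.1.6.2]{Margulis}. Second, every normal subgroup of $\mathbf G(K)$ either lies in the finite center of $\mathbf G$ or contains $\mathbf G(K)^+$ \cite{Tits}.

\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $N$ be the kernel of the action, so that $\mathbf G(K)/N$ is pattern-avoiding. If $N$ does not contain $\mathbf G(K)^+$, then it is finite. In that case, $\mathbf G(K)/N$ contains a rank-two system by Lemma~\ref{Lem:Systems}(a), which contradicts Proposition~\ref{Prop:Main}. The last assertion follows because $\SL_n(K)$ is generated by unipotent elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Suppose $G$ has a simple factor of real rank at least $2$. By Levi's theorem, this factor embeds in the Lie algebra of $G$. It contains $\mathfrak{sl}_3(\R)$ or $\mathfrak{sp}_4(\R)$ by the first fact above, applied to its adjoint group. Lemma~\ref{Lem:Systems}(b) and Proposition~\ref{Prop:Main} show that $G$ is not pattern-avoiding.

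Conversely, suppose every simple factor has real rank at most $1$. The quotient of $G$ by its radical is semisimple, and the quotient of that group by its center is a finite product of centerless simple Lie groups. By Lemma~\ref{Lem:Closure}, we may therefore assume that $G$ is centerless and simple.

If $G$ has real rank $1$, let $\mathbb H$ be its symmetric space. If $G$ has real rank $0$, then it is compact and embeds in some $\SO(m)$ with $m\geq 2$; in this case, let $\mathbb H$ be real hyperbolic $m$-space. In both cases, $\mathbb H$ is a simply connected homogeneous manifold of pinched negative curvature, $G$ acts on it by isometries, and the action on $\partial\mathbb H$ is faithful.

Take a maximal $1$-separated subset of $\mathbb H$, and join two of its points when their distance is at most $3$. The resulting graph $Y$ has bounded degree and is quasi-isometric to $\mathbb H$, so it is hyperbolic and $\partial Y=\partial\mathbb H$. The isometries of $\mathbb H$ induce $L$-quasi-isometries of $Y$ for a single constant $L$. Theorem~\ref{Thm2} now shows that $G$ is pattern-avoiding.
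\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
Every ``only if'' assertion follows from Theorem~\ref{Thm3}. For the converses, we first note that $\GL_n(\mathcal O)$ is pattern-avoiding when $\mathcal O$ is the ring of integers of a nonarchimedean local field. Indeed, the cosets of $\mathfrak p^j\mathcal O^n$ in $\mathcal O^n$, where $\mathfrak p$ is the maximal ideal and $j\geq 0$, form a tree of bounded degree, and the group acts faithfully on its boundary. (This case of Theorem~\ref{Thm2} is already covered by the methods of \cite{BGTT}.)

(a) If $K$ is archimedean, then $\mathbf G(K)$ is a Lie group with finitely many components, and Theorem~\ref{Thm1} applies to its identity component. Suppose $K$ is nonarchimedean. In rank $0$, the group $\mathbf G(K)$ is compact, so it embeds in some $\GL_n(\mathcal O)$. In rank $1$, it acts on its Bruhat--Tits tree, which has bounded degree \cite{TitsLocal}. The subgroup $\mathbf G(K)^+$ acts nontrivially on the boundary of this tree, so the kernel of the boundary action is finite. We conclude using Theorem~\ref{Thm2} and Lemma~\ref{Lem:Closure}.

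(b) Every finitely generated field of characteristic $0$ embeds in $\C$. Hence every finitely generated subgroup of $\SL_2(K)$ embeds in $\SL_2(\C)$, which is pattern-avoiding by Theorem~\ref{Thm1}. Now apply Lemma~\ref{Lem:Closure}(c).

(c) If $R\neq\Q$, then some prime $p$ is not invertible in $R$, so $\SL_n(R)\leq\GL_n(\Z_p)$. For the last assertion, we may assume that $\tau$ is simple of length at least $4$. By Theorem~\ref{Thm3} and Lemma~\ref{Lem:Closure}(c), some finitely generated subgroup of $\SL_3(\Q)$ is not in $\Gs(\tau)$. This subgroup lies in $\SL_3(\Z[1/P!])$ for some $P$, and the latter embeds in $\SL_n(\Z[1/m])$ whenever $m$ is divisible by all primes up to $P$.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{Sec:Conclusion}

Our results decide whether a group avoids \emph{some} pattern. They do not determine $\mathcal G(\tau)$ or $\Gs(\tau)$ for an individual $\tau$, and the bounds implicit in our proofs are poor.

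\begin{question}
What is the shortest pattern $\tau$ with $\SL_2(\C)\in\Gs(\tau)$? How quickly does the length of the shortest pattern that $\SL_3(\Z[1/m])$ can avoid grow with the least prime not dividing $m$?
\end{question}

Let $\mathbf G$ be an absolutely almost simple group over a number field $K$. By Corollary~\ref{Cor1}, $\mathbf G(K)$ is pattern-avoiding if $\mathbf G$ has rank at most $1$ over some completion of $K$. The converse holds for the special orthogonal group of a nondegenerate quadratic form in at least five variables. Indeed, by the Hasse--Minkowski theorem, the Witt index of the form is the minimum of its local Witt indices, so Theorem~\ref{Thm3} applies.

\begin{question}
If $\mathbf G(K)$ is pattern-avoiding, must $\mathbf G$ have rank at most $1$ over some completion of $K$? Does Theorem~\ref{Thm3} hold over infinite fields of positive characteristic?
\end{question}

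Proposition~\ref{Prop:Main} relies on large nilpotent subgroups, so it says nothing about groups such as Tarski monsters. The following version of the Burnside problem is a natural test for a general structure theory of pattern-avoiding groups.

\begin{question}
Is every finitely generated pattern-avoiding group of finite exponent finite?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} M. B\'ona and R. Smith, Pattern avoidance in permutations and their squares. \emph{Discrete Math.} {\bf 342} (2019), 3194--3200.

\bibitem{BGTT} \'E. Bonnet, C. Geniet, R. Tessera, and S. Thomass\'e, Twin-width VII: groups. arXiv:2204.12330.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{BRV} R. Brignall, N. Ru\v{s}kuc, and V. Vatter, Simple extensions of combinatorial structures. \emph{Mathematika} {\bf 57} (2011), 193--214.

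\bibitem{BD} A. Burcroff and C. Defant, Pattern-avoiding permutation powers. \emph{Discrete Math.} {\bf 343} (2020), 112017.

\bibitem{EM} A. Erschler and I. Mitrofanov, Spaces that can be ordered effectively: virtually free groups and hyperbolicity. arXiv:2011.01732.

\bibitem{Fish} A. Fish, On product of difference sets for sets of positive density. arXiv:1702.02544.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}. Birkh\"auser, 1990.

\bibitem{KM} G. Kontogeorgiou and B. Miraftab, Quasirandomness and uniform twin-width. arXiv:2608.10150.

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A} {\bf 107} (2004), 153--160.

\bibitem{Margulis} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}. Springer, 1991.

\bibitem{OA} OpenAI, A torsion-free hyperbolic group that is not residually finite. Preprint (2026), github.com/openai/math.

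\bibitem{ST} P. D. Seymour and R. Thomas, Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} {\bf 58} (1993), 22--33.

\bibitem{Tao} T. Tao, Product set estimates for non-commutative groups. \emph{Combinatorica} {\bf 28} (2008), 547--594.

\bibitem{Tits} J. Tits, Algebraic and abstract simple groups. \emph{Ann. of Math.} {\bf 80} (1964), 313--329.

\bibitem{TitsLocal} J. Tits, Reductive groups over local fields. \emph{Proc. Sympos. Pure Math.} {\bf 33}, Part 1 (1979), 29--69.

\bibitem{Witte} D. Witte, Arithmetic groups of higher $\Q$-rank cannot act on $1$-manifolds. \emph{Proc. Amer. Math. Soc.} {\bf 122} (1994), 333--340.

\end{thebibliography}

\end{document}
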